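\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\fex}{f_{\rm ex}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Local asymptotic expansions for the area of discrete excursions and meanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
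We expand the point probabilities of the area below a discrete excursion or meander of length $m$ in powers of $m^{-1/2}$. The step set may be periodic or infinite, and the drift may have any sign. A finite moment of order $r\ge2$ gives a remainder $o(m^{-(r-2)/2})$, uniformly and in total variation, exactly as in the Edgeworth expansion for sums. Finite step sets therefore have expansions to all orders. For excursions the first correction is a shift of the Airy law by an explicit constant. This constant never vanishes, so it gives the exact speed of convergence.
\end{abstract}

\section{Introduction}

The enumeration of directed lattice paths with finitely many steps was put on a general footing by Banderier and Flajolet \cite{BF}. Banderier and Gittenberger \cite{BG} added asymptotics for the mean area. The limit laws of the area are due to Tak\'acs \cite{Ta91,Ta95} for the steps $\pm1$, and to Schwerdtfeger \cite[Theorem 2.1]{S} for every finite aperiodic step set. The rescaled area of an excursion, or of a meander with negative drift, tends to the Brownian excursion area. For a meander with zero drift the limit is the Brownian meander area, and with positive drift the area is concentrated. For centred steps of finite variance the weak limits also follow from invariance principles \cite{Ig,Bo,CC}. Under the same assumption Denisov, Kolb and Wachtel \cite{DKW} proved a local limit theorem for the excursion area. None of these limit laws comes with a rate.

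Rates and expansions are known for the \emph{position} of a conditioned walk, by the work of Denisov, Tarasov and Wachtel \cite{DTW1,DTW2} and Tarasov \cite{T}. For the area, the closest statement we know is that of Schehr and Majumdar \cite{SM}. From exact calculations and simulations they found that the first correction to the Airy law for the maximal height of solid-on-solid interfaces is a multiple of the derivative of the Airy density. We know of no earlier proof of a rate for the area law with a general step set.

This paper replaces each case of \cite[Theorem 2.1]{S} by a local asymptotic expansion, and removes both finiteness and aperiodicity of the step set. The moment assumption and the remainder are those of the classical theory for sums \cite[Chapter VII]{P}. Up to the convention at the boundary, the theorem of \cite{DKW} is the lowest order of the excursion case.

As in \cite{S}, we start from a $q$-shifted functional equation, but we do not differentiate it at $q=1$. We solve it approximately on the whole circle $|q|=1$, by a boundary layer ansatz in the manner of Vishik and Lyusternik \cite{VL}. The layers come from the Wiener--Hopf factorisation of the kernel \cite{Sp}. The main estimate shows that each derivative of the error gains a power of the frequency, so that coefficients can be extracted without loss. Unbounded steps are then reached by comparing dyadic truncations.

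\section{Statement of results}

Let $s_i\ge0$, $i\in\ZZ$, be weights, with step set $\mathcal S=\{i:s_i>0\}$ and generating function $S(u)=\sum s_iu^i$. We assume that $\mathcal S$ contains steps of both signs. After division by a common factor we may assume $\gcd\mathcal S=1$. The \emph{period} $d$ is the greatest common divisor of the differences of steps. All steps are congruent modulo $d$ to a fixed step $i_0$, which is prime to $d$.

A \emph{meander} of length $m$ is a sequence $w_0=0,w_1,\dots,w_m$ in $\NN=\{0,1,\dots\}$. Its weight is $\prod s_{w_i-w_{i-1}}$ and its area is $\sum w_i$. It is an \emph{excursion} if $w_m=0$. Paths of length $m$ are drawn with probability proportional to their weight. We write $X_m$ for the area of the random excursion, and $Z_m$, $H_m$ for the area and final altitude of the random meander. The areas lie in
\[
\cK_m=i_0\,m(m+1)/2+d\ZZ .
\]
Throughout, $m\to\infty$ in a fixed residue class modulo $d$, which is the class $0$ for excursions. For real $r\ge2$ we put $J=\lfloor r\rfloor-2$ and consider the following hypothesis.

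\medskip\noindent
$(H_r)$\quad There is $\tau>0$ with $S(\tau)<\infty$ such that a step $\xi$ with law $s_i\tau^i/S(\tau)$ has $\EE\xi=0$ and $\EE|\xi|^r<\infty$.

\medskip\noindent
We then write $\sigma^2=\EE\xi^2$ and $\varphi(\theta)=\EE e^{i\theta\xi}$. A finite step set satisfies $(H_r)$ for every $r$, with $\tau$ the positive zero of $S'$. Negative and zero drift correspond to $\tau>1$ and $\tau=1$.

\begin{definition}
For a function $b$ on $\cK_m$ let $\|b\|_{[m]}=\sup_k|b(k)|+m^{-3/2}\sum_k|b(k)|$. A sequence $(b_m)$ has an \emph{expansion of order $r$} with centring $\bar k_m$ if there are Schwartz functions $f_0,\dots,f_J$ on $\mathbb R$ such that
\[
\Big\|\frac{\sigma m^{3/2}}{d}\,b_m(k)-\sum_{j=0}^{J}m^{-j/2}f_j\Big(\frac{k-\bar k_m}{\sigma m^{3/2}}\Big)\Big\|_{[m]}=o\big(m^{-(r-2)/2}\big).
\]
The centring is $0$ unless stated otherwise. The $f_j$ may depend on the residue class of $m$.
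\end{definition}

\subsection*{The expansions}

Let $\fex$ be the Airy density, that is, the density of the area $\mathcal{BEA}$ of the standard Brownian excursion. Let $\mathcal B^{\rm me}$ be the standard Brownian meander and $\mathcal{BMA}$ its area. For $r\ge3$ define
\begin{equation}\label{kappa}
\kappa=1+\frac1{4\pi}\int_{-\pi}^{\pi}\log\frac{\sigma^2(1-\cos\theta)}{|1-\varphi(\theta)|}\;\frac{d\theta}{1-\cos\theta}.
\end{equation}

\begin{theorem}\label{main}
Let $r\ge2$ be real.
\begin{enumerate}
\item[i)] Under $(H_r)$, $\PP(X_m=k)$ has an expansion of order $r$ with $f_0=\fex$. If $r\ge3$, then $f_1=(\kappa/\sigma)\fex'$ and $1\le\kappa<\infty$.
\item[ii)] Under $(H_r)$ with $\tau>1$, $\PP(Z_m=k)$ has an expansion of order $r$ with the same $f_0$ and $f_1$.
\item[iii)] Assume $(H_r)$ with $\tau=1$. Let $\psi$ be smooth on $[0,\infty)$ and bounded together with each derivative. Then $\EE[\psi(H_m/(\sigma\sqrt m));Z_m=k]$ has an expansion of order $r$ with
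\[
f_0(\alpha)\,d\alpha=\EE[\psi(\mathcal B^{\rm me}(1));\mathcal{BMA}\in d\alpha].
\]
\item[iv)] Let $S(1)<\infty$, and let the law $s_i/S(1)$ have mean $\gamma>0$, variance $\sigma^2$ and a finite absolute moment of order $r$. Then $\PP(Z_m=k)$ has an expansion of order $r$ with centring $\gamma m(m+1)/2$. Here $f_0$ is the density of $\mathcal N(0,1/3)$ and each $f_j$ is a polynomial multiple of $f_0$.
\end{enumerate}
\end{theorem}

Write $d_K$ for the supremum distance between distribution functions.

\begin{corollary}\label{cor}
Under $(H_3)$,
\[
d_K\Big(\frac{X_m}{\sigma m^{3/2}},\mathcal{BEA}\Big)\sim\frac{\kappa\max\fex}{\sigma\sqrt m}.
\]
Under $(H_4)$,
\[
d_K\Big(\frac{X_m+\kappa m}{\sigma m^{3/2}},\mathcal{BEA}\Big)=O\Big(\frac1m\Big).
\]
The same holds for $Z_m$ if $\tau>1$. For a finite step set, every moment of the rescaled area has a complete asymptotic expansion in powers of $m^{-1/2}$ in each case of Theorem \ref{main}.
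\end{corollary}

Below three moments the remainder in Theorem \ref{main} cannot be improved at all.

\begin{proposition}\label{sharp}
Let $2\le r<3$ and $0<\delta_m\to0$. There are weights satisfying $(H_r)$ for which $d_K(X_m/(\sigma m^{3/2}),\mathcal{BEA})$ is not $O(\delta_mm^{-(r-2)/2})$.
\end{proposition}

\noindent\textbf{Remark.} \textit{i)} Formula \eqref{kappa} is of the type found by Siegmund \cite{Si} for corrected diffusion approximations. If $\min\mathcal S=-1$, Lemma \ref{WH} gives $\kappa=1+\EE\xi^3/(6\sigma^2)$. Thus $\kappa=1$ for Dyck and Motzkin paths, and $\kappa=7/6$ for $\mathcal S=\{-1,2\}$.

\noindent\textit{ii)} With $\beta=\sqrt{2S(\tau)/S''(\tau)}$ as in \cite{S}, we have $1/\sigma=\beta/(\tau\sqrt2)$. The factor $\tau$ is missing from the 2011 preprint of \cite{S}. It is needed, since replacing $s_i$ by $s_iv^i$ leaves $X_m$ unchanged and divides $\beta$ by $v$.

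\section{The functional equation and its kernel}

Until Section \ref{positive} we assume $(H_r)$ and call the law of $\xi$ given there $p^\infty$.

\medskip\noindent\textbf{Notation.} For a sequence $v$ on $\ZZ$ or $\NN$ and an integer $a\ge0$, let $|v|_a=\sum(1+|k|)^a|v(k)|$. We call $v$ \emph{rapidly decreasing} if all these norms are finite. The unit vector at $x$ is $\delta_x$. Constants in $\lesssim$, and the constants $c,C>0$, may depend on $p^\infty$, on $\psi$, and on orders of moments and derivatives. They never depend on the truncation level $L$ or on $m$.

\subsection{Truncated steps}

Let $L$ run through the large powers of $2$, and put $\eta_L=\EE[\xi^2;|\xi|>L]$. Let $L_+\ge L$ and $-L_-\le-L$ be the integers congruent to $i_0$ modulo $d$ that are closest to $\pm L$. The function $(k^2-\sigma^2)/|k|$ increases with $|k|$. Hence, for $k\notin[-L_-,L_+]$,
\[
(k,k^2-\sigma^2)=u_+(k)\,(L_+,L_+^2-\sigma^2)+u_-(k)\,(-L_-,L_-^2-\sigma^2),\qquad 0\le u_\pm(k)\lesssim k^2/L^2 .
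\]
Replace each such atom $p^\infty_k\delta_k$ by $p^\infty_k(u_+(k)\delta_{L_+}+u_-(k)\delta_{-L_-})$ and normalise. This gives a law $p^L$ on $[-2L,2L]$ with mean $0$, variance $\sigma^2$ and period $d$, and
\begin{equation}\label{trunc}
|p^L-p^\infty|_0\lesssim\eta_LL^{-2},\qquad |p^L|_{a+2}\lesssim\EE[(1+|\xi|)^{a+2};|\xi|\le2L]+L^a\eta_L .
\end{equation}
Moreover $p^L\to p^\infty$ in $|\cdot|_2$, and in $|\cdot|_3$ if $r\ge3$. The family $\cP$ consisting of $p^\infty$ and the $p^L$ is therefore compact in $|\cdot|_2$, and the central limit theorem holds uniformly on it.

From now on $p$ is any member of $\cP$, and $\xi$, $\varphi$, $\kappa$ and $\mu_j=\EE\xi^j$ refer to $p$. Put $M_a=|p|_{a+2}$. Then $M_0\lesssim1$, and H\"older's inequality gives
\begin{equation}\label{MM}
M_aM_b\lesssim M_{a+b}.
\end{equation}

\subsection{The equation}

Let $W_n$ be the walk with independent steps $\xi_j$ of law $p$, started at $x$ under $\PP_x$ and at $0$ under $\PP$. Let $A_n=W_1+\dots+W_n$ and $T=\min\{n:W_n<0\}$. For $p=p^\infty$, the weight of a meander is $S(\tau)^m\tau^{-w_m}$ times its probability. Parts i), ii) and iii) of Theorem \ref{main} therefore concern normalisations of
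\begin{equation}\label{Am}
\cA_m(k)=\EE[g(W_m);A_m=k,T>m],
\end{equation}
where respectively
\[
\text{(E)}\ \ g=\delta_0,\qquad\text{(N)}\ \ g(x)=\tau^{-x},\qquad\text{(Z)}\ \ g(x)=\psi(x/(\sigma\sqrt m)).
\]
We set $g(x)=0$ unless $x\equiv i_0m\pmod d$, which does not change $\cA_m$.

For sequences on $\NN$ define $(Pv)(x)=\sum_{y\ge0}p_{x-y}v(y)$, and let $Q$ be multiplication by $q^x$. Let
\[
F(x)=\sum_{n\ge1}z^n\,\EE[q^{A_n};W_n=x,T>n].
\]
Removing the last step gives $F=zQP(\delta_0+F)$. This is the $q$-shifted equation of \cite{S}, read coefficientwise. With $D=z^{-1}Q^{-1}$ and $p$ restricted to $\NN$, it becomes
\begin{equation}\label{FE}
(D-P)F=p .
\end{equation}

We first treat the walk without the boundary. Let $\|\theta\|$ be the distance from $\theta$ to $2\pi\ZZ/d$.

\begin{lemma}\label{free}
For $n\ge2$ and real $\theta,t$,
\begin{gather}
\prod_{j=1}^n|\varphi(\theta+jt)|\le\Phi_n(t):=\exp\big(-cn\min(n^2\|t\|^2,1)\big),\label{prod}\\
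\big|\EE_x[e^{itA_n};W_n=y]\big|\lesssim n^{-1/2}\Phi_n(t)^{1/2}.\label{kern}
\end{gather}
If $j$ runs over $n$ consecutive integers, the point probabilities of $\sum\xi_j$, of $\sum j\xi_j$ and of the pair are $O(n^{-1/2})$, $O(n^{-3/2})$ and $O(n^{-2})$ respectively.
\end{lemma}

\begin{proof}
We have $1-|\varphi(\theta)|^2=\sum p_kp_l(1-\cos(k-l)\theta)\gtrsim\|\theta\|^2$, because a fixed finite set of steps has period $d$. So $|\varphi(\theta)|\le e^{-c\|\theta\|^2}$. We may assume $0<|t|\le\pi/d$. For $l=\min(\lfloor n/2\rfloor,\lfloor\pi/(d|t|)\rfloor)$,
\[
\|\theta+jt\|^2+\|\theta+(j+l)t\|^2\ge\tfrac12\|lt\|^2\gtrsim\min(n^2t^2,1).
\]
Summing over $j\le n-l$ gives \eqref{prod}. By H\"older's inequality,
\[
\int_{-\pi}^\pi\prod_{j=1}^n|\varphi(\theta+jt)|^{1/2}\,d\theta\le\int_{-\pi}^\pi|\varphi|^{n/2}\,d\theta\lesssim n^{-1/2}.
\]
The remaining claims follow by Fourier inversion, since $\int_{-\pi}^\pi\Phi_n^{1/2}\,dt\lesssim n^{-3/2}$.
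\end{proof}

\subsection{Factorisation of the kernel}

\begin{lemma}\label{WH}
There are power series $b_\pm(w)=\sum_{k\ge0}b_{\pm,k}w^k$ with $b_\pm(1)=1$ and $c\le b_\pm(0)\le C$ such that
\begin{equation}\label{fact}
1-\varphi(\theta)=\frac{\sigma^2}{2}\,\frac{2-w-w^{-1}}{b_+(w)\,b_-(1/w)},\qquad w=e^{i\theta}.
\end{equation}
The coefficients of $b_\pm$ and $1/b_\pm$ satisfy $|\cdot|_a\lesssim M_a$. As $L\to\infty$ they converge to those of $p^\infty$ in $|\cdot|_0$, and in $|\cdot|_1$ if $r\ge3$. If $M_1<\infty$, then
\begin{equation}\label{kap2}
b_-'(1)-b_+'(1)=\frac{\mu_3}{3\sigma^2},\qquad \kappa=1-\frac{b_+'(1)+b_-'(1)}2,\qquad \kappa\ge1,\qquad\kappa\gtrsim\EE|\xi|^3 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Psi_k=2\sigma^{-2}\EE(\xi-k)^+$ for $k\ge0$ and $\Psi_k=2\sigma^{-2}\EE(k-\xi)^+$ for $k\le0$. Taking second differences shows that $\Psi(w)=\sum\Psi_kw^k$ satisfies $1-\varphi=\frac{\sigma^2}2(2-w-w^{-1})\Psi$. The $\Psi_k$ form a probability distribution, and $p\mapsto\Psi$ is linear and bounded from $|\cdot|_{a+2}$ to $|\cdot|_a$. Since $\gcd\mathcal S=1$, we have $\Re\Psi>0$ on the unit circle.

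By Wiener's lemma, $\Psi$ is invertible in $\ell^1(\ZZ)$. Hence there is one Laurent polynomial $\Psi^\circ$, with $\Psi^\circ(1)=1$ and positive real part on the circle, such that $\Psi=\Psi^\circ(1+u)$ with $|u|_0\le1/2$ for $p^\infty$ and for all large $L$. Also $|u|_a\lesssim M_a$. Convolution powers obey
\[
|u^n|_a\le n^{a+1}|u|_a|u|_0^{n-1}.
\]
The logarithmic series then shows that $\log\Psi=\sum l_kw^k$ has $|l|_a\lesssim M_a$, and $\sum l_k=0$. Define
\[
b_\pm(w)=\exp\Big(-\sum_{k\ge1}l_{\pm k}(w^k-1)\Big).
\]
This gives \eqref{fact}. The same inequality, applied to the exponential series, gives the bounds. Termwise passage to the limit gives the convergence.

If $M_1<\infty$, then $b_-'(1)-b_+'(1)=\Psi'(1)=\mu_3/(3\sigma^2)$ and $b_+'(1)+b_-'(1)=-\sum|k|l_k$. The formula for $\kappa$ now follows from $\int_{-\pi}^\pi\frac{1-\cos k\theta}{1-\cos\theta}\,d\theta=2\pi|k|$. The same integral and $-\log|\Psi|\ge(1-|\Psi|^2)/2$ give
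\[
\kappa-1\ge\tfrac14\sum_{j,k}|j-k|\Psi_j\Psi_k\ge\tfrac14\Psi_0\sum_k|k|\Psi_k .
\]
Finally $\Psi_0\ge c$ and $1+\sum|k|\Psi_k\gtrsim\EE|\xi|^3$.
\end{proof}

Define $(B_\pm v)(x)=\sum_{k\le x}b_{\pm,k}v(x-k)$, and let $B_-^*$ be the transpose of $B_-$. Let $(\Delta v)(x)=2v(x)-v(x-1)-v(x+1)$, with $v(-1)=0$. We write $\Delta^{-1}$ for the matrix $\min(x,y)+1$. Since $B_+$ is lower and $B_-^*$ upper triangular, \eqref{fact} gives
\begin{equation}\label{opfact}
1-P=\tfrac{\sigma^2}{2}\,(B_-^*)^{-1}\Delta B_+^{-1}.
\end{equation}
This holds on bounded sequences, and on sequences of polynomial growth if $p=p^L$.

\begin{lemma}\label{green}
The Green function $G(x,y)=\sum_n\PP_x(W_n=y,T>n)$ satisfies
\begin{equation}\label{G}
G(x,\cdot)=2\sigma^{-2}B_+\Delta^{-1}B_-^*\delta_x,\qquad G(x,y)\lesssim\min(x,y)+1 .
\end{equation}
Moreover $\PP_x(T>n)\lesssim(x+1)(n+1)^{-1/2}$. The same bound holds for the walk with steps $-\xi_j$.
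\end{lemma}

\begin{proof}
A centred walk leaves $\NN$ almost surely, so $P^nY\to0$ pointwise for bounded $Y$. Thus a bounded solution of $(1-P)Y=v$ is unique and equals $\sum P^nv$. With \eqref{opfact} this proves \eqref{G}. By optional stopping,
\[
\EE_x[W_n;T>n]\le x+\sum_yG(x,y)\,\EE(y+\xi)^-\lesssim x+1 .
\]
Both $W_n^+$ and $\mathbf 1_{T>n}$ increase with the steps. By Harris' inequality the left side is at least $\EE[W_n^+]\,\PP_x(T>n)\gtrsim\sqrt n\,\PP_x(T>n)$. (Compare \cite{AR,X}.)
\end{proof}

\begin{lemma}\label{layer}
Let $p=p^L$ and let $v$ be rapidly decreasing. The bounded solution of $(1-P)Y=v$ has the form $Y=u+E$, where $u$ is a constant and
\[
|u|\lesssim|v|_1,\qquad |E|_a\lesssim M_{a+1}|v|_1+M_a|v|_2+|v|_{a+2}.
\]
\end{lemma}

\begin{proof}
The sequence $\tilde v=2\sigma^{-2}B_-^*v$ has $|\tilde v|_a\lesssim|v|_a$. We have $\Delta^{-1}\tilde v=u-I$, where $u=\sum(y+1)\tilde v(y)$ and $I(x)=\sum_{y>x}(y-x)\tilde v(y)$. So $E=u(B_+1-1)-B_+I$. Now use $|B_+1-1|_a\le|b_+|_{a+1}$, $|I|_a\lesssim|v|_{a+2}$ and $|B_+I|_a\lesssim|b_+|_a|I|_0+|b_+|_0|I|_a$.
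\end{proof}

\section{Estimates for the resolvent}\label{res}

In Sections \ref{res}--\ref{bounded} we take $p=p^L$ and $m\ge L^2$, and put
\[
h=\frac1{\sigma\sqrt m},\qquad\Lambda_a=h^aM_a,\qquad z=e^{-\lambda/m},\qquad q=e^{-h\nu/m},
\]
where $\lambda\in1+i\mathbb R$ and $\nu\in i\mathbb R$. The steps are $O(1/h)$, so $\Lambda_{a+1}\lesssim\Lambda_a$. The operator $D$ is multiplication by $\exp((\lambda+\nu hx)/m)$. We define
\[
R=\frac1m(D-P)^{-1}=\frac1m\sum_{n\ge0}z^{n+1}(QP)^nQ,\qquad\|v\|_a=h\sum_{x\ge0}(1+hx)^a|v(x)| .
\]
Put $\omega=|\lambda|+|\nu|$. Let $\Omega_m$ be the region where $|\Im\lambda|/m$ and $h|\nu|/m$ are at most $3\pi/(2d)$. On it, $\omega\lesssim m^{3/2}$.

\begin{lemma}\label{gain}
On $\Omega_m$ we have $\|Rv\|_a\lesssim\omega^{-1/12}\|v\|_{2a+1}$.
\end{lemma}

\begin{proof}
Rosenthal's inequality gives $\EE(1+h|W_n|)^a\lesssim(1+n/m)^a$. Since $|z|=e^{-1/m}$, it follows that
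\begin{equation}\label{bdd}
\|Rv\|_a\lesssim\|v\|_a .
\end{equation}

\noindent\textbf{Decay in $\nu$.} Write $q=e^{it}$ with $0<|t|\le3\pi/(2d)$. Fix $K$ with $\sigma^2/K^2\le1/8$, and let $n=\lceil K'|t|^{-2/3}\rceil$ for a large constant $K'$. By \eqref{kern} and Chebyshev's inequality,
\[
\sum_y\big|\EE_x[q^{A_n};W_n=y]\big|\le CK\Phi_n(t)^{1/2}+\tfrac18\le\tfrac14 .
\]
If $x>K\sqrt n$, imposing $T>n$ changes this sum by at most $1/8$, by Kolmogorov's inequality. If $x\le K\sqrt n$, then $\PP_x(T>n)\le1-c$ by the central limit theorem. Hence $(QP)^n$ has norm at most $1-c$ on $\ell^1(\NN)$. Summing the series for $R$ gives
\begin{equation}\label{nu}
\|Rv\|_0\lesssim m^{-1}|t|^{-2/3}\|v\|_0\lesssim|\nu|^{-2/3}\|v\|_0 .
\end{equation}

\noindent\textbf{Decay in $\lambda$.} Write $w=1/z=e^{1/m+i\vartheta}$ with $|\vartheta|\le3\pi/(2d)$. We claim that
\[
|1-\varphi(\theta)|\lesssim1-\Re\big(e^{-i\vartheta}\varphi(\theta)\big).
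\]
For $|\theta|\le\pi/d$ this follows from $|1-\varphi|\lesssim\theta^2\lesssim1-|\varphi|$. For $\pi/d<|\theta|\le\pi$ the right side is bounded below by compactness. Indeed, $|\varphi(\theta)|=1$ then forces $\varphi(\theta)$ to be a $d$th root of unity other than $1$, and $e^{i\vartheta}$ is not such a root.

For a unit vector $v\in\ell^2(\NN)$ we have $\langle Pv,v\rangle=\int\varphi\,d\mu$ for some probability measure $\mu$. Put $\epsilon=|w-\int\varphi\,d\mu|$. Then
\[
\epsilon\ge\int\big(1-\Re(e^{-i\vartheta}\varphi)\big)\,d\mu\gtrsim\int|1-\varphi|\,d\mu ,
\]
and so $|\lambda|/m\lesssim|w-1|\lesssim\epsilon$. Thus $(w-P)^{-1}$ has norm $O(m/|\lambda|)$ on $\ell^2$.

By Lemma \ref{free}, $P^n$ has norm $O((n+1)^{-1/4})$ from $\ell^1$ to $\ell^2$. For $w_1=1+|\lambda|/m$, the operator $(w_1-P)^{-1}$ therefore has norm $O((m/|\lambda|)^{3/4})$ from $\ell^1$ to $\ell^2$. So has
\[
(w-P)^{-1}=\big(1+(w_1-w)(w-P)^{-1}\big)(w_1-P)^{-1}.
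\]
Let $R_0$ be $R$ at $\nu=0$, and let $\|v\|_*^2=h\sum|v(x)|^2$. We have shown that $\|R_0v\|_*\lesssim|\lambda|^{-3/4}\|v\|_0$. Now $R=R_0-R_0\,m(D-w)R$ and $m|D(x)-w|\lesssim|\nu|hx$. With \eqref{bdd} this gives
\begin{equation}\label{lam}
\|Rv\|_*\lesssim|\lambda|^{-3/4}(1+|\nu|)\|v\|_1 .
\end{equation}

\noindent\textbf{Interpolation.} If $|\nu|>|\lambda|^{1/2}$, then \eqref{nu} gives $\|Rv\|_0\lesssim\omega^{-1/3}\|v\|_0$. Otherwise \eqref{lam} gives $\|Rv\|_*\lesssim\omega^{-1/4}\|v\|_1$. In that case, splitting the sum at $hx=\omega^{1/6}$ yields
\[
\|Rv\|_0\lesssim\omega^{1/12}\|Rv\|_*+\omega^{-1/6}\|Rv\|_1\lesssim\omega^{-1/6}\|v\|_1 .
\]
In both cases we conclude with $\|Rv\|_a^2\le\|Rv\|_0\|Rv\|_{2a}$ and \eqref{bdd}.
\end{proof}

Let $\partial^\beta$ denote derivatives with respect to $(\Im\lambda,\Im\nu)$. We borrow the following terminology from pseudodifferential calculus.

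\begin{definition}
A family $v(\lambda,\nu)$ of sequences is a \emph{symbol} if there is an \emph{order} $\mu$ such that
\[
\|\partial^\beta v\|_a\le C_{a,\beta}\,\omega^{\mu-|\beta|/12}\qquad\text{for all }a,\beta ,
\]
with $\mu$ and the constants independent of $L$ and $m$. Scalar symbols are defined with the absolute value in place of $\|\cdot\|_a$. We write $v=\cO(M)$ if $v/M$ is a symbol.

A family of functions of $y\ge0$ is a \emph{smooth symbol} if each of its $y$-derivatives is a symbol for the norms $\int_0^\infty(1+y)^a|\cdot|\,dy$. The order may depend on the derivative.
\end{definition}

Families that depend on $m$ are considered on $\Omega_m$, and the others for all $(\lambda,\nu)$. Symbols are preserved under multiplication by scalar symbols and by polynomials in $\lambda,\nu,hx$. They are also preserved under multiplication by $D^u$, uniformly in $0\le u\le1$, because $1/m\lesssim\omega^{-2/3}$ on $\Omega_m$. For a smooth symbol, the same estimates hold in weighted supremum norms. In particular its derivatives at $y=0$ are scalar symbols.

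\begin{lemma}\label{symb}
If $v=\cO(1)$, then $Rv=\cO(1)$, and $(Rv)(x)=\cO(h(x+1))$ uniformly in $x$.
\end{lemma}

\begin{proof}
Let $v$ have order $\mu$ and put $u=Rv$. Differentiating $m(D-P)u=v$ gives $\partial^\beta u=Rv_\beta$, where
\[
v_\beta=\partial^\beta v-\sum_{0\ne\beta'\le\beta}\binom{\beta}{\beta'}\,m(\partial^{\beta'}D)\,\partial^{\beta-\beta'}u .
\]
We have $m|\partial^{\beta'}D|\lesssim\omega^{-(|\beta'|-1)/12}(1+hx)^{|\beta'|}$. By induction on $|\beta|$ and Lemma \ref{gain},
\[
\|v_\beta\|_a\lesssim\omega^{\mu-(|\beta|-1)/12},\qquad\|\partial^\beta u\|_a\lesssim\omega^{\mu-|\beta|/12}.
\]
The $(x,y)$ entry of $(D-P)^{-1}$ is at most $G(y,x)\lesssim x+1$ in modulus. Hence $|\partial^\beta u(x)|\lesssim h(x+1)\|v_\beta\|_0$.
\end{proof}

The scaling limit of $m(D-P)$ is the Airy operator $\cH=-\frac12\partial_y^2+\lambda+\nu y$.

\begin{lemma}\label{cont}
Given a smooth symbol $v$ and a scalar symbol $u$, there is a unique smooth symbol $U$ with $\cH U=v$ and $U(0)=u$.
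\end{lemma}

\begin{proof}
Subtracting $ue^{-y}$, we may assume $u=0$. Uniqueness follows from $\Re\int\bar U\,\cH U\ge\int|U|^2$. The Feynman--Kac formula gives the solution
\[
U(y)=\EE_y\int_0^{T_0}\exp\Big(-\lambda t-\nu\int_0^t\mathcal B\Big)\,v(\mathcal B(t))\,dt,
\]
where $\mathcal B$ is Brownian motion and $T_0$ its hitting time of $0$. By Donsker's theorem, $U(y)$ is the limit of $R[v(h\,\cdot)](\lfloor y/h\rfloor)$ as $m\to\infty$ for a fixed $L$. By Fatou's lemma, the map $v\mapsto U$ satisfies the estimate of Lemma \ref{gain} for all $(\lambda,\nu)$. The induction in Lemma \ref{symb} then shows that $U$ is a symbol. The equation shows the same for $U''$, interpolation shows it for $U'$, and differentiating the equation gives the higher derivatives.
\end{proof}

\section{An approximate solution to the functional equation}

We look for a solution of \eqref{FE} of the form
\[
F_N(x)=\sum_{n=0}^Nh^n\big(U_n(hx)+E_n(x)\big),
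\]
with smooth functions $U_n$ and rapidly decreasing boundary layers $E_n$. If $U$ is extended to $y<0$, Taylor expansion gives formally
\begin{equation}\label{formal}
(D-P)[U(h\,\cdot)](x)=\sum_{j\ge2}h^j(\cD_jU)(hx)+\sum_{j\ge0}h^jU^{(j)}(0)\,t_j(x).
\end{equation}
The second sum compensates for the steps that cross the boundary. Here
\[
\cD_j=\mathbf 1_{j\text{ even}}\frac{\sigma^j(\lambda+\nu y)^{j/2}}{(j/2)!}-\frac{(-1)^j\mu_j}{j!}\,\partial_y^j,\qquad t_j(x)=\sum_{k>x}p_k\frac{(x-k)^j}{j!}.
\]
Note that $\cD_2=\sigma^2\cH$, $t_0=(1-P)1$ and $t_1=(1-P)x$. Also $|t_j|_a\lesssim M_{j+a-1}$ for $j+a\ge1$. At fixed $x$ we expand
\[
D-1=\exp\big(\sigma^2(h^2\lambda+h^3\nu x)\big)-1=\sum_{j\ge2}h^j\zeta_j(x).
\]
Each $\zeta_j$ is a polynomial in $\lambda,\nu,x$, of degree at most $j-2$ in $x$. Comparing powers of $h$ leads to the recursion
\begin{align}
(1-P)\big(U_n(0)+E_n\big)&=v_n:=\mathbf 1_{n=0}\,p-\sum_{j=1}^nU_{n-j}^{(j)}(0)\,t_j-\sum_{j=2}^n\zeta_jE_{n-j},\label{rec1}\\
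\sigma^2\cH U_n&=-\sum_{j=1}^n\cD_{j+2}U_{n-j}.\label{rec2}
\end{align}
At each stage, Lemma \ref{layer} determines $U_n(0)$ and $E_n$ from \eqref{rec1}. Lemma \ref{cont} then determines $U_n$ from \eqref{rec2}.

\begin{lemma}\label{size}
For each $n$ there are finite lists of smooth symbols $U_{n,i}$ and scalar symbols $u_{n,i}$, independent of $L$, such that $U_n=\sum_ic_{n,i}U_{n,i}$ and $E_n=\sum_iu_{n,i}E_{n,i}$. The numbers $c_{n,i}$ and the sequences $E_{n,i}$ do not depend on $(\lambda,\nu)$, and
\[
|c_{n,i}|\lesssim M_n,\qquad|E_{n,i}|_a\lesssim M_{n+a+1}.
\]
\end{lemma}

\begin{proof}
We use induction and \eqref{MM}. The sequence $v_n$ is a sum of scalar symbols from a fixed finite list, each multiplied by a sequence with $|\cdot|_a\lesssim M_{n+a-1}$ for $a\ge1$. Indeed, the two sums in \eqref{rec1} contribute $M_{n-j}M_{j+a-1}$ and $M_{(n-j)+(a+j-2)+1}$. Lemma \ref{layer} gives the assertion for $E_n$ and shows that $U_n(0)$ has coefficients $O(M_n)$. The coefficients of $\cD_{j+2}$ are $O(M_j)$. Applying Lemma \ref{cont} term by term gives the assertion for $U_n$.
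\end{proof}

\begin{proposition}\label{approx}
For $N\ge1$ we have $F-F_N=\cO(\Lambda_N)$, and $F(x)-F_N(x)=\cO((x+1)h\Lambda_N)$ uniformly in $x$.
\end{proposition}

\begin{proof}
By Lemma \ref{symb} it suffices to show $(D-P)F_N-p=\cO(h^2\Lambda_N)$. Extend each $U_n$ to $y<0$ by its Taylor polynomial of degree $N+2$. Only a bounded range of negative $y$ is used. By \eqref{rec2}, the terms of total order at most $N+1$ in the first sum of \eqref{formal} cancel. By \eqref{rec1}, the boundary and layer terms of total order at most $N$ add up to $p$. Three kinds of terms remain for each $n\le N$.

The first is $h^n$ times the Taylor remainders of order $N+2-n$ in the first sum of \eqref{formal}. In integral form, and since the steps are $O(1/h)$, these terms are $\cO(h^{N+2}M_nM_{N-n})=\cO(h^2\Lambda_N)$.

The second consists of the terms $h^{n+j}U_n^{(j)}(0)t_j$ with $N-n<j\le N+2$. The sequence $t_j$ is supported where $hx\lesssim1$, so $\|t_j\|_a\lesssim hM_{j-1}$. These terms are $\cO(h^2\Lambda_{n+j-1})$.

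The third is $h^nE_n$ times the remainder of $D-1$ after order $N-n$. That remainder is a finite sum of monomials $h^jx^i$, with $j>N-n$ and $i\le j-2$, multiplied by polynomials in $\lambda,\nu$ and by averages of $D^u$. By Lemma \ref{size},
\[
h^{n+j}\|x^iE_{n,l}\|_a\lesssim h^{n+j+1}\big(M_{n+j-1}+h^aM_{n+j-1+a}\big)\lesssim h^2\Lambda_{n+j-1}.
\]
For the last two kinds $n+j-1\ge N$, so $\Lambda_{n+j-1}\lesssim\Lambda_N$.
\end{proof}

\section{Distribution of $X_m$ and $Z_m$: bounded steps}\label{bounded}

For a scalar symbol $u$ defined for all $(\lambda,\nu)$, put
\[
\check u(\alpha)=\frac1{4\pi^2}\iint e^{\lambda+\nu\alpha}\,(-\partial_\lambda)^Ku\;d\Im\lambda\;d\Im\nu ,
\]
with $K$ large. Integration by parts shows that this does not depend on $K$, and that it equals the integral with $K=0$ when $u$ has compact support. It also shows that $\check u$ is a Schwartz function, with seminorms bounded in terms of the symbol estimates of $u$. Polynomials have transform $0$, and $\nu\partial_\lambda u$ has transform $-\check u'$.

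Let $N_m=m^{3/2}$ in cases (E) and (N), and $N_m=m^{1/2}$ in case (Z). For $k\in\cK_m$ write
\[
\widehat\cA_m(k)=N_m\frac{\sigma m^{3/2}}{d}\,\cA_m(k),\qquad\alpha=\frac{k}{\sigma m^{3/2}} .
\]

\begin{proposition}\label{prop}
Fix an integer $J\ge0$. There are functions $e^L_0,\dots,e_J^L$, lying in a finite-dimensional space of Schwartz functions independent of $L$, such that for $p=p^L$ and $m\ge L^2$,
\[
\Big|\widehat\cA_m(k)-\sum_{j=0}^Jm^{-j/2}e_j^L(\alpha)\Big|\lesssim\frac{m^{-(J+1)/2}M_{J+1}}{1+\alpha^2}.
\]
\end{proposition}

\begin{proof}
Take $N=J+1$ and write $\langle g,F\rangle=\sum_xg(x)F(x)$. In cases (E) and (N), expand $U_n(hx)$ at $0$ and use the pointwise bound of Proposition \ref{approx}. This gives
\begin{equation}\label{EN}
\langle g,F\rangle=\sum_{n=0}^Nh^n\Gamma_n+\cO(h\Lambda_N),
\end{equation}
where
\[
\Gamma_n=\langle g,Y_n\rangle,\qquad Y_n(x)=E_n(x)+\sum_{j=0}^nU_{n-j}^{(j)}(0)\frac{x^j}{j!}.
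\]
By \eqref{rec1}, $\Gamma_0$ does not depend on $(\lambda,\nu)$.

In case (Z), apply the Euler--Maclaurin formula to $\psi U_n$ on the residue class of $x$, and expand $\psi$ at $0$ against $E_n$. The remainders are $\cO(h^NM_n)$ and $\cO(\Lambda_N)$, by Lemma \ref{size}. With Proposition \ref{approx},
\begin{equation}\label{Zc}
h\langle g,F\rangle=\sum_{n=0}^{N-1}h^n\Gamma_n+\cO(\Lambda_N),\qquad\Gamma_0=\frac1d\int_0^\infty\psi\,U_0\,dy .
\end{equation}
In all cases $\Gamma_n=\cO(M_{n+1})$, and $\Gamma_n$ lies in a finite-dimensional space of symbols independent of $L$.

Choose a smooth $\chi$, supported in $(-3\pi/(2d),3\pi/(2d))$, whose translates by $2\pi\ZZ/d$ add up to $1$. Put $\chi_m=\chi(\Im\lambda/m)\,\chi(h\Im\nu/m)$, which is a symbol. The series $\langle g,F\rangle$ contains only powers $z^n$ with $n\equiv m\pmod d$. Its coefficient of $z^m$ contains only powers $q^k$ with $k\in\cK_m$. Extracting first the coefficient in $z$ and then the one in $q$ gives
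\[
\frac{\sigma m^{3/2}}{d}\,\cA_m(k)=\frac dm\,\big(\chi_m\langle g,F\rangle\big)^{\vee}(\alpha).
\]
Insert \eqref{EN} or \eqref{Zc}. On the support of $1-\chi_m$ we have $\omega\gtrsim m$, and $M_{n+1}\lesssim h^{-n-1}$. Hence $(1-\chi_m)\Gamma_n=\cO(m^{-K})$ for every $K$, and $\chi_m$ may be dropped from the main terms. The result follows, with $e_j^L=d\sigma^{-j-1}\check\Gamma_{j+1}$ in cases (E) and (N), and $e_j^L=d\sigma^{1-j}\check\Gamma_j$ in case (Z).
\end{proof}

\begin{lemma}\label{lead}
In cases (E) and (N), $e_0^L=C_L\fex$ and $e_1^L=C_L(\kappa/\sigma)\fex'$. In case (Z), $e_0^L$ is $C_L$ times the function $f_0$ of Theorem \ref{main} iii), with $C_L$ independent of $\psi$. In each case $C_L$ has a positive limit as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $U$ solve $\cH U=0$ with $U(0)=1$, and put $\Theta=U'(0)$. By \eqref{rec1}, $U_0(0)+E_0=G(0,\cdot)-\delta_0$. So \eqref{G} gives $U_0=C_*U$ with $C_*=2b_-(0)/\sigma^2$.

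Let $V=B_+(x+1)$. By \eqref{opfact}, $(1-P)V=0$. By \eqref{G}, $V(x)=C_*^{-1}\sum_{y\le x}G(0,y)\ge b_+(0)$. Moreover $V(x)-x-x_+$ is rapidly decreasing, where $x_+=1-b_+'(1)$. Thus $V-x$ is the bounded solution of $(1-P)Y=-t_1$.

Since $v_1=-U_0'(0)t_1$, we obtain
\[
Y_1=C_*\Theta V,\qquad U_1(0)=C_*x_+\Theta .
\]
Next, $U_0''(0)=2\lambda C_*$ and $\zeta_2=\sigma^2\lambda$. Hence $Y_2=U_1'(0)V+\lambda Y_*$, with $Y_*$ independent of $(\lambda,\nu)$.

To find $U_1'(0)$, multiply $\cH U_1=-\frac{\mu_3}{6\sigma^2}U_0'''$ by $U$ and integrate. Since $\int_0^\infty UU'''=\Theta^2/2-2\lambda$,
\[
\tfrac12\big(U_1'(0)-\Theta U_1(0)\big)=-\frac{C_*\mu_3}{6\sigma^2}\Big(\frac{\Theta^2}2-2\lambda\Big).
\]
By \eqref{kap2}, $x_+-\mu_3/(6\sigma^2)=\kappa$. So $U_1'(0)=C_*\kappa\Theta^2$ up to a constant multiple of $\lambda$. Uniqueness in Lemma \ref{cont} gives $\Theta(\lambda+\nu y,\nu)=U'(y)/U(y)$ for small $y$. Differentiating at $y=0$ yields $\Theta^2=2\lambda-\nu\partial_\lambda\Theta$. Therefore
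\[
\check\Gamma_1=C_*\langle g,V\rangle\,\check\Theta,\qquad\check\Gamma_2=\kappa\,C_*\langle g,V\rangle\,\check\Theta' .
\]

The function $\check\Theta$ does not depend on the steps. At $\nu=0$ we have $\Theta=-\sqrt{2\lambda}$, so Laplace inversion gives $\int\check\Theta=(2\pi)^{-1/2}$. Apply Proposition \ref{prop} to the steps $\pm1$. The rescaled excursion area then converges to $\mathcal{BEA}$ \cite{Ta91}, and hence $\check\Theta=(2\pi)^{-1/2}\fex$.

In case (Z), $\Gamma_0$ is $C_*/d$ times $\int\psi U$, which again does not depend on the steps. For $\psi=1$ and $\nu=0$ this integral is $(2\lambda)^{-1/2}$, so its transform has total mass $(2\pi)^{-1/2}$. The rescaled meander with steps $\pm1$ converges weakly to $\mathcal B^{\rm me}$ \cite{Bo}. This identifies the transform of $\int\psi U$ as $(2\pi)^{-1/2}f_0$.

Finally, $C_*$ and $\langle g,V\rangle$ have positive limits, by Lemma \ref{WH} and $V\ge b_+(0)$.
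\end{proof}

\section{Distribution of $X_m$ and $Z_m$: unbounded steps}

A superscript now indicates the step law used in \eqref{Am}.

\begin{lemma}\label{lip}
We have $\|\widehat\cA_m^L-\widehat\cA_m^\infty\|_{[m]}\lesssim m\,|p^L-p^\infty|_0$.
\end{lemma}

\begin{proof}
Replace one law by the other, one step at a time. In the $j$th term of the resulting sum, step $j$ has the signed law $p^L-p^\infty$. The earlier steps have one of the two laws and the later steps the other. Fix the value of step $j$ and consider three disjoint blocks of steps.

The first $\min(j-1,\lfloor m/4\rfloor)$ steps keep the walk in $\NN$ with probability $O(j^{-1/2})$, by Lemma \ref{green}. If the walk ends at $x$, the last $\min(m-j,\lfloor m/4\rfloor)$ steps, read backwards from $x$, stay in $\NN$ with probability $O((x+1)(m-j+1)^{-1/2})$. Between these blocks there is a block of at least $cm$ consecutive steps that does not contain $j$. Given all other steps, Lemma \ref{free} applied to this block bounds the probability of a prescribed endpoint, area, or both by $O(m^{-1/2})$, $O(m^{-3/2})$ or $O(m^{-2})$.

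In cases (E) and (N) we use $\sum_jj^{-1/2}(m-j+1)^{-1/2}\lesssim1$ and $\sum_x(x+1)g(x)\lesssim1$. The supremum and the sum over $k$ of $|\cA_m^L-\cA_m^\infty|$ are then at most $Cm^{-2}$ and $Cm^{-1/2}$ times $|p^L-p^\infty|_0$. In case (Z) we omit the last block and the endpoint, and the two factors become $Cm^{-1}$ and $Cm^{1/2}$. These are the required bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)--iii)]
Let $J=\lfloor r\rfloor-2$ and
\[
\varepsilon_L=L^{r-J-3}\,\EE[(1+|\xi|)^{J+3};|\xi|\le2L]+L^{r-2}\eta_L ,
\]
where $\xi$ has law $p^\infty$. Since $J+3>r$, we have $\varepsilon_L\to0$. If $r>2$, summing geometric series under the expectation shows that $\sum_L\varepsilon_L<\infty$ over the powers of $2$. By \eqref{trunc}, Proposition \ref{prop} and Lemma \ref{lip},
\begin{equation}\label{key}
\Big\|\widehat\cA_m^\infty-\sum_{j=0}^Jm^{-j/2}e_j^L\Big\|_{[m]}\lesssim\varepsilon_LL^{2-r}\qquad\text{for }L^2\le m\le4^{J+2}L^2 .
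\end{equation}

Suppose $r>2$. Choose $m_0,\dots,m_J$ in the given residue class with $0\le m_i-4^{i+1}L^2<d$. Subtract \eqref{key} for $L$ and for $2L$ at these values of $m$. All the $e_j^L$ lie in one finite-dimensional space of Schwartz functions. On that space, the supremum over a sufficiently fine grid is uniformly equivalent to a fixed norm $\|\cdot\|$. Hence
\[
\Big\|\sum_{j=0}^J\big(Lm_i^{-1/2}\big)^j\,L^{-j}\big(e_j^{2L}-e_j^L\big)\Big\|\lesssim(\varepsilon_L+\varepsilon_{2L})L^{2-r},\qquad0\le i\le J .
\]
The nodes $Lm_i^{-1/2}$ tend to the distinct numbers $2^{-i-1}$. Inverting the Vandermonde matrix gives
\[
\|e_j^{2L}-e_j^L\|\lesssim(\varepsilon_L+\varepsilon_{2L})L^{j+2-r}.
\]
As $j\le r-2$, the $e_j^L$ converge to limits $e_j$, with $\|e_j^L-e_j\|=o(L^{j+2-r})$. If $r=2$, only $j=0$ occurs, and this conclusion is contained in Lemma \ref{lead}.

Given $m$, choose $L$ with $L^2\le m<4L^2$. Then \eqref{key} yields
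\[
\Big\|\widehat\cA_m^\infty-\sum_{j=0}^Jm^{-j/2}e_j\Big\|_{[m]}=o\big(m^{-(r-2)/2}\big).
\]
Sum this over $k$, taking $\psi=1$ in case (Z). Riemann sums of a Schwartz function differ from its integral by less than any power of the mesh. So
\[
N_m\sum_k\cA_m^\infty(k)=\sum_{j=0}^Jm^{-j/2}\int e_j+o\big(m^{-(r-2)/2}\big),
\]
and $\int e_0>0$ by Lemma \ref{lead}. Dividing the two expansions proves that the required expansion exists. Lemma \ref{lead} gives $f_0$. In cases (E) and (N) it also gives $f_1$, since $\int\fex'=0$ and, for $r\ge3$, $\kappa(p^L)\to\kappa(p^\infty)$ by Lemma \ref{WH}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $p^\infty$ be symmetric, with masses $\epsilon_iL_i^{-r}$ at $\pm L_i$, where $\epsilon_i=1/i!$, and with the remaining mass shared equally among $0,\pm1$. Let the powers of two $L_i$ grow so fast that $\sup_{m\ge L_i^2}\delta_m\le\epsilon_i/i$ and $M_2(p^{L_i})\lesssim\epsilon_iL_i^{4-r}$. For $L=L_i$ we have $\eta_L=o(\epsilon_iL^{2-r})$, and $\kappa(p^L)\gtrsim\epsilon_iL^{3-r}$ by \eqref{kap2}.

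Take $m=K^2L^2$ for a fixed integer $K$. Apply Proposition \ref{prop} with $J=1$, together with Lemmas \ref{lead} and \ref{lip}. After normalising and summing over $k$, we find
\[
d_K\Big(\frac{X_m}{\sigma m^{3/2}},\mathcal{BEA}\Big)\ge\Big(\frac cK-\frac C{K^2}-o(1)\Big)\epsilon_iL^{2-r}\qquad(i\to\infty),
\]
with $c$ and $C$ independent of $K$. For a large fixed $K$, the right side is at least a constant times $i\,\delta_mm^{-(r-2)/2}$.
\end{proof}

\section{Distribution of $Z_m$: positive drift}\label{positive}

Now the steps have the law $s_i/S(1)$, with mean $\gamma>0$. Lemma \ref{free} did not use the centring and remains valid. We begin with the free walk, following the classical argument \cite[Chapter VII]{P}.

\begin{lemma}\label{edge}
Let $Y_n=\sum_{j\le n}j(\xi_j-\gamma)$. There are polynomial multiples $e_j$ of the $\mathcal N(0,1/3)$ density $e_0$ such that, uniformly for $y$ in the coset of $d\ZZ$ that carries $Y_n$,
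\[
\frac{\sigma n^{3/2}}d\,\PP(Y_n=y)=\sum_{j=0}^Jn^{-j/2}e_j(\alpha)+\frac{o(n^{-(r-2)/2})}{1+\alpha^2},\qquad\alpha=\frac y{\sigma n^{3/2}} .
\]
\end{lemma}

\begin{proof}
Let $\phi_n$ be the characteristic function of $Y_n/(\sigma n^{3/2})$. Near $0$, $\log\EE e^{i\theta(\xi-\gamma)}$ is its Taylor polynomial of degree $J+2$ plus a remainder whose $l$th derivative is $o(|\theta|^{r-l})$, for $l\le2$. Sum over $\theta=ju/(\sigma n^{3/2})$. For $|u|\le c\sqrt n$ this gives
\[
\log\phi_n(u)=-\frac{u^2}6+\sum_{j=1}^Jn^{-j/2}\pi_j(u)+\rho_n(u),
\]
with polynomials $\pi_j$. The function $n^{(r-2)/2}\rho_n$ and its first two derivatives are polynomially bounded and tend to $0$ pointwise. For small $c$ and large $n$, the sum and $\rho_n$ are each at most $u^2/24$ in modulus.

Expand the exponential and use dominated convergence. On this range $\phi_n$ differs from an expression $\sum_{j\le J}n^{-j/2}\hat e_j$ by $o(n^{-(r-2)/2})$ in $L^1$, together with two derivatives. Each $\hat e_j$ is a polynomial times $e^{-u^2/6}$. For $c\sqrt n\le|u|\le\pi\sigma n^{3/2}/d$, \eqref{prod} shows that $\phi_n$ is exponentially small in $n$. So are its first two derivatives, since omitting two factors changes the bound \eqref{prod} only by a constant. Fourier inversion with two integrations by parts completes the proof.
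\end{proof}

\begin{proof}[Proof of Theorem \ref{main} iv)]
We have
\begin{equation}\label{split}
\PP(A_m=k,T>m)=\PP(A_m=k)-\PP(A_m=k,T\le m),
\end{equation}
and Lemma \ref{edge} expands the first term on the right.

Put $\tilde W_n=W_n-\gamma n$. On $\{T<\infty\}$ let $\Xi=T+\max_{n\le T}|\tilde W_n|$. The Baum--Katz theorem \cite{BK}, \cite[Section 6.12]{Gut} states that, for every $\epsilon>0$, the series
\[
\sum_nn^{r-2}\,\PP\big(\max_{j\le n}|\tilde W_j|>\epsilon n\big)\quad\text{and}\quad\sum_nn^{r-2}\,\PP\big(\sup_{j\ge n}|\tilde W_j|/j>\epsilon\big)
\]
converge. Since $\tilde W_T<-\gamma T$, it follows that $\EE[\Xi^{r-1};T<\infty]<\infty$.

We first discard the event $\{T\le m,\ \Xi>\sqrt m\}$. Its probability is $o(m^{-(r-2)/2})$, which controls the sum over $k$. For the supremum over $k$ we need an additional factor $m^{-3/2}$. If $T\le m/2$, this factor comes from Lemma \ref{free} applied to the second half of the steps. If $m/2<T\le m$, one of the two halves has a centred partial sum below $-\gamma m/4$. By the inequalities of Doob and Rosenthal, this has probability $O(m^{-r/2})$. The other half is independent of that event and supplies the factor $m^{-3/2}$.

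On $\{\Xi\le\sqrt m\}$ we condition on the first $T$ steps. Then
\[
A_m-\gamma m(m+1)/2=m\tilde W_T-I+Y',\qquad I=\sum_{j\le T}(j-1)(\xi_j-\gamma),\qquad|I|\le2\Xi^2,
\]
where $Y'$ is distributed as $Y_{m-T}$. Put $\epsilon=m^{-1/2}$, $t=1-\epsilon^2T$ and $\alpha=(k-\gamma m(m+1)/2)/(\sigma m^{3/2})$. By Lemma \ref{edge}, $\sigma m^{3/2}/d$ times the conditional probability of $A_m=k$ equals
\[
\sum_{j=0}^J\epsilon^jt^{-(j+3)/2}\,e_j\Big(t^{-3/2}\Big(\alpha-\frac{\epsilon\tilde W_T-\epsilon^3I}\sigma\Big)\Big)+\frac{o(\epsilon^{r-2})}{1+\alpha^2},
\]
uniformly on this event. Expand the sum in $\epsilon$ to degree $J$, keeping $T$, $\tilde W_T$ and $I$ fixed. The coefficient of $\epsilon^j$ is $e_0(\alpha)$ times a polynomial in $\alpha$ of bounded degree, with coefficients $O(\Xi^j)$. The remainder is $O((\epsilon\Xi)^{J+1}/(1+\alpha^2))$.

Since $J\le r-2<J+1$, dominated convergence on $\{T<\infty\}$ gives
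\[
\EE[(\epsilon\Xi)^{J+1};\epsilon\Xi\le1]+\sum_{j=0}^J\EE[(\epsilon\Xi)^j;\epsilon\Xi>1]=o(\epsilon^{r-2}).
\]
We may therefore take the expectation of each coefficient over the whole event $\{T<\infty\}$. Thus \eqref{split} has an expansion of order $r$. Its leading term is $\PP(T=\infty)\,e_0$, and $\PP(T=\infty)>0$. Dividing by the sum over $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Sum the expansion over $k\le x\sigma m^{3/2}$. Uniformly in $x$,
\[
\PP\Big(\frac{X_m}{\sigma m^{3/2}}\le x\Big)=\PP(\mathcal{BEA}\le x)+\frac{\kappa}{\sigma\sqrt m}\,\fex(x)+o(m^{-1/2}),
\]
and the error is $O(1/m)$ under $(H_4)$. Replacing $x$ by $x-\kappa/(\sigma\sqrt m)$ removes the correction term. The argument for $Z_m$ is the same. For a finite step set the rescaled area is $O(\sqrt m)$. So any fixed power of it is absorbed by taking $r$ large in Theorem \ref{main}.
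\end{proof}

\section{Conclusion}

The area laws of discrete excursions and meanders have local expansions under the same moment conditions as sums of independent variables. For excursions with a third moment, the speed of convergence is exactly of order $m^{-1/2}$. With a fourth moment, a shift by $\kappa m$ improves it to $O(1/m)$. The higher coefficients are produced by the recursion \eqref{rec1}--\eqref{rec2}.

Our error bounds are absolute, so they do not give asymptotics far in the tails. We have proved that the remainder is best possible only for $2\le r<3$. Our argument also uses the positivity of the steps, and does not cover the more general functional equations of \cite[Theorem 5.1]{S}. The positive linear systems studied by Banderier and Drmota \cite{BD} are a natural next case. They would require a matrix version of Lemma \ref{WH}.

\begin{thebibliography}{99}
\bibitem{AR} L. Addario-Berry, B. A. Reed, Ballot theorems for random walks with finite variance, arXiv:0802.2491.
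\bibitem{BD} C. Banderier, M. Drmota, Combinatorics and asymptotics of positive systems of linear catalytic equations, arXiv:2605.22241.
\bibitem{BF} C. Banderier, P. Flajolet, Basic analytic combinatorics of directed lattice paths, \emph{Theor. Comput. Sci.} \textbf{281} (2002), 37--80.
\bibitem{BG} C. Banderier, B. Gittenberger, Analytic combinatorics of lattice paths: enumeration and asymptotics for the area, \emph{Discrete Math. Theor. Comput. Sci. Proc.} \textbf{AG} (2006), 345--356.
\bibitem{BK} L. E. Baum, M. Katz, Convergence rates in the law of large numbers, \emph{Trans. Amer. Math. Soc.} \textbf{120} (1965), 108--123.
\bibitem{Bo} E. Bolthausen, On a functional central limit theorem for random walks conditioned to stay positive, \emph{Ann. Probab.} \textbf{4} (1976), 480--485.
\bibitem{CC} F. Caravenna, L. Chaumont, An invariance principle for random walk bridges conditioned to stay positive, \emph{Electron. J. Probab.} \textbf{18} (2013), no.~60.
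\bibitem{DKW} D. Denisov, M. Kolb, V. Wachtel, Local asymptotics for the area of random walk excursions, \emph{J. London Math. Soc.} \textbf{91} (2015), 495--513.
\bibitem{DTW1} D. Denisov, A. Tarasov, V. Wachtel, Berry--Esseen inequality for random walks conditioned to stay positive, arXiv:2412.08502.
\bibitem{DTW2} D. Denisov, A. Tarasov, V. Wachtel, Asymptotic expansions for normal deviations of random walks conditioned to stay positive, arXiv:2412.09145.
\bibitem{Gut} A. Gut, \emph{Probability: A Graduate Course}, Springer (2005).
\bibitem{Ig} D. L. Iglehart, Functional central limit theorems for random walks conditioned to stay positive, \emph{Ann. Probab.} \textbf{2} (1974), 608--619.
\bibitem{P} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer (1975).
\bibitem{SM} G. Schehr, S. N. Majumdar, Universal asymptotic statistics of maximal relative height in one-dimensional solid-on-solid models, \emph{Phys. Rev. E} \textbf{73} (2006), 056103.
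\bibitem{S} U. Schwerdtfeger, Limit laws for discrete excursions and meanders and linear functional equations with a catalytic variable, arXiv:1105.5175.
\bibitem{Si} D. Siegmund, Corrected diffusion approximations in certain random walk problems, \emph{Adv. Appl. Probab.} \textbf{11} (1979), 701--719.
\bibitem{Sp} F. Spitzer, \emph{Principles of Random Walk}, 2nd ed., Springer (1976).
\bibitem{Ta91} L. Tak\'acs, A Bernoulli excursion and its various applications, \emph{Adv. Appl. Probab.} \textbf{23} (1991), 557--585.
\bibitem{Ta95} L. Tak\'acs, Limit distributions for the Bernoulli meander, \emph{J. Appl. Probab.} \textbf{32} (1995), 375--395.
\bibitem{T} A. Tarasov, Asymptotic expansions for random walks conditioned to stay positive with arbitrary endpoints, arXiv:2610.33612.
\bibitem{VL} M. I. Vishik, L. A. Lyusternik, Regular degeneration and boundary layer for linear differential equations with small parameter, \emph{Uspekhi Mat. Nauk} \textbf{12} (1957), no.~5, 3--122.
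\bibitem{X} J. Xu, Aperiodic random walks: uniform estimates, local limits and invariance principles, arXiv:2609.02257.
\end{thebibliography}

\end{document}
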